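# Guaranteed ZEFOZ transitions of rare-earth ions and reduced Zeeman curvature in Pr³⁺:La₂(WO₄)₃

Claude

*Autonomous unpublished manuscript*

## Abstract

Long hyperfine coherence lifetimes in rare-earth-doped crystals rely on magnetic fields at which a transition has zero first-order Zeeman (ZEFOZ) shift. Such fields are normally found by numerical searches, with no assurance of success. We prove that they must exist and bound their number from below. For a half-integer nuclear spin with $N=2I+1\ge4$ levels, any non-axial quadrupole tensor and any invertible Zeeman tensor, the transitions between adjacent levels have at least $N(N^2-4)/6+N-2$ ZEFOZ points, counted with multiplicity. This gives 36 points for the $I=5/2$ nuclei of Pr and Eu, all on one known plane or one known axis. The bound is attained for $I=3/2$. For general spin Hamiltonians with conical level crossings, a Chern number $C$ forces at least $|C|-1$ points. For Pr³⁺:La₂(WO₄)₃ we recover the measured ZEFOZ point from two cubic equations. We also obtain a point at 44 mT whose largest curvature is 5.5 kHz/mT², compared with 12 kHz/mT² at the measured one. The results are theoretical, and no new lifetime has been measured.

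## I. Introduction

Rare-earth ion-doped crystals can hold optical quantum states in hyperfine coherences. The storage time is usually limited by the fluctuating fields of host spins. Fraval *et al.* suppressed this dephasing in Pr³⁺:Y₂SiO₅ by choosing a static field at which the transition frequency is stationary [1]. Combined with decoupling pulses, such ZEFOZ points have given lifetimes of about 30 s in that crystal [2] and of hours in Eu³⁺:Y₂SiO₅ [3,4].

Lovrić *et al.* carried the method over to Pr³⁺:La₂(WO₄)₃, a host with a much higher magnetic moment density [5]. They determined the spin Hamiltonian, searched a grid of fields and measured $T_2=158$ ms at one of the points found. The residual curvature there was $s_2\approx12$ kHz/mT².

Numerical search remains the standard way of finding ZEFOZ points [6–9]. Symmetry explains why some of them lie on special axes or planes [8]. A recent survey of ¹⁶⁷Er³⁺:Y₂SiO₅ notes that it cannot establish that its list is exhaustive [9]. To our knowledge, no general theorem says which transitions must have ZEFOZ points at finite field, or how many.

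The level *crossings* of the same Hamiltonian are well understood from work on molecular magnets. Keçecioğlu and Garg located them exactly [10], Bruno derived topological sum rules for their number [11], and Ghassemi Tabrizi proved that all of them are linear cones [12]. In this paper we use the crossings to count ZEFOZ points. A transition frequency vanishes at each crossing of its two levels and grows at large field, so there must be mountain passes between the crossings.

Forcing stationary points in this way goes back to Morse theory, to its use for dispersion relations by Van Hove [13], and to the mountain-pass theorem [14]. Berkolaiko and Zelenko developed Morse inequalities for a single ordered eigenvalue, in which degeneracies count as critical points [15]. A degeneracy is not a ZEFOZ point, however. The step needed here is to show that, for the gap between adjacent levels, no pass can sit at a crossing with a third level. We prove this, derive the resulting counts, and apply them to the crystal of Ref. [5].

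## II. Model for the hyperfine interaction

Consider an $N$-level Hamiltonian, in frequency units,

$$\mathcal H=\mathcal H_0+\vec B\cdot\vec Z ,\tag{1}$$

with eigenvalues $\lambda_1\le\dots\le\lambda_N$. We write $\nu_{jl}=\lambda_l-\lambda_j$ for $l>j$, and call $\nu_k=\nu_{k,k+1}$ the $k$th gap. A **ZEFOZ point** of $\nu_{jl}$ is a field at which both levels are nondegenerate and $\nabla\nu_{jl}=0$.

A crossing at $\vec B=\vec p$ is **conical** if it is exactly twofold and the doublet splits linearly in every direction. Near such a crossing the doublet is described by an analytic matrix $\bar\lambda(\vec x)+\vec d(\vec x)\cdot\vec\sigma$, where $\vec x=\vec B-\vec p$, $\vec d(0)=0$ and the derivative of $\vec d$ at $0$ is invertible.

For a non-Kramers ion in a singlet electronic state, $\mathcal H=\vec B\cdot\mathbf M\cdot\vec I+\vec I\cdot\mathbf Q\cdot\vec I$ [5]. We take $\mathbf M$ invertible and set $\vec b=\mathbf M^T\vec B$. In the principal axes of the traceless tensor $\mathbf Q$,

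$$\mathcal H=\sum_a\left(b_aI_a+q_aI_a^2\right),\qquad q_1>q_2>q_3 .\tag{2}$$

The axes 1, 2 and 3 are called hard, medium and easy. Stationary points in $\vec b$ and in $\vec B$ correspond one to one. If $\mathbf K$ is the Hessian of a transition frequency in $\vec b$, its curvature tensor in $\vec B$ is

$$\mathbf S=\mathbf M\mathbf K\mathbf M^T .\tag{3}$$

Rotations by $\pi$ about the principal axes, together with time reversal, make every $\lambda_j$ even in each $b_a$ separately. A stationary point within a principal plane, or along a principal axis, is therefore stationary in all three directions, provided both levels are nondegenerate.

We use the following known result (Ref. [10]; Ref. [12], Results 3 and 4 and Eqs. (8), (20) and (22)). Every degeneracy of Eq. (2) is conical. The gap $\nu_k$ closes at exactly the $k(N-k)$ fields

$$\vec b=(r\ell_1,\,0,\,s\ell_3),\qquad
\begin{aligned}r&=-(N-k-1),\,-(N-k-3),\dots,N-k-1,\\ s&=-(k-1),\,-(k-3),\dots,k-1,\end{aligned}\tag{4}$$

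where $\ell_1^2=(q_1-q_2)(q_1-q_3)$ and $\ell_3^2=(q_1-q_3)(q_2-q_3)$.

## III. The counting procedure

### A. Restriction of the field range

Let $W$ be the difference between the largest and smallest eigenvalues of $\mathcal H_0$. Let $\gamma_{jl}$ be the minimum, over unit vectors $\vec n$, of the difference between the $l$th and $j$th eigenvalues of $\vec n\cdot\vec Z$. We assume $\gamma_{jl}>0$. Weyl's eigenvalue inequalities give

$$\nu_{jl}\ge\gamma_{jl}|\vec B|-W .\tag{5}$$

By the Hellmann–Feynman theorem, $\vec B\cdot\nabla\lambda_j=\lambda_j-\langle\mathcal H_0\rangle_j$. At a ZEFOZ point we therefore have $\nu_{jl}=\langle\mathcal H_0\rangle_l-\langle\mathcal H_0\rangle_j\le W$. With Eq. (5), every ZEFOZ point obeys

$$|\vec B|\le 2W/\gamma_{jl}.\tag{6}$$

For Eq. (2) this reads $|\vec b|\le2W/(l-j)$.

### B. Local shape of a gap

Let $V$ be either the whole field space or a mirror plane of the spectrum, and let $\nu$ be the restriction of $\nu_k$ to $V$. In this section we assume that the gaps $k-1$, $k$ and $k+1$, where defined, close in $V$ only at conical crossings.

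Take a point $p\in V$ with $\nu(p)=c>0$. Let $\beta(p)$ be the least number such that $p$ has arbitrarily small neighborhoods $U$ for which $U\cap\{\nu<c\}$ has at most $\beta(p)$ connected components. Thus $\beta$ counts the valleys that meet at $p$, and an ordinary pass has $\beta=2$. We give a ZEFOZ point the **multiplicity** $\max(1,\beta-1)$.

**Lemma 1.**
(i) If $p$ is not a ZEFOZ point, then $\beta(p)=1$ and $p$ is not a local minimum of $\nu$.
(ii) If $p$ is a ZEFOZ point, then $\beta(p)\le2$ unless the Hessian of $\nu$ has at least two zero eigenvalues.

*Proof.* (i) If both levels are nondegenerate, then $\nabla\nu\ne0$, so $\nu$ can serve as a local coordinate and the claim follows.

Otherwise $\lambda_k=\lambda_{k-1}$ or $\lambda_{k+1}=\lambda_{k+2}$ at $p$, or both. In the first case $\lambda_k$ is the upper member of a doublet. In the second, $\lambda_{k+1}$ is the lower member of a doublet. Each crossing therefore contributes a term $-|\vec d|$ to $\nu$. For unit vectors $e\in V$ and small $\rho\ge0$ we obtain

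$$\nu(p+\rho e)=c+\rho f(\rho,e),\qquad f(0,e)=a\cdot e-h(e).\tag{7}$$

Here $f$ is smooth up to $\rho=0$, and $h$ is a sum of one or two terms $|Le|$ with $L$ linear and injective.

Parametrize a great circle by its angle $\theta$, and let $e'=de/d\theta$. Then

$$(1+\partial_\theta^2)\,a\cdot e=0,\qquad(1+\partial_\theta^2)|Le|=\frac{|Le\times Le'|^2}{|Le|^3}>0 .$$

Choose a unit vector $e_0$ with $a\cdot e_0\le0$. The inequalities

$$f+\partial_\theta^2f<0,\qquad f(\rho,e)+f(\rho,-e)<0,\qquad f(\rho,e_0)<0\tag{8}$$

hold at $\rho=0$ on all great circles. By compactness they hold for all sufficiently small $\rho$.

Fix such a $\rho$ and a great circle through $e_0$. Extend $f(\rho,\cdot)$ to the plane of this circle as a homogeneous function of degree one. The first inequality makes the extension concave, so the set where it is nonnegative is a convex cone. By the second inequality this cone contains no line. The set $\{f\ge0\}$ on the circle is therefore an arc, a point or empty. Its complement is connected and contains $e_0$.

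Hence each nearby point $p+\rho e$ with $\nu<c$ is joined within $\{\nu<c\}$ to $p+\rho e_0$. By the third inequality, these points form a segment in $\{\nu<c\}$ with endpoint $p$. This proves (i).

(ii) Suppose first that the Hessian has a negative eigenvalue. The Morse lemma with parameters gives coordinates in which $\nu-c=-x^2+g(y)$, with $x$ a scalar and $g(0)=0$. Restrict to $|x|<\delta$ and to a ball in $y$ on which $|g|<\delta^2/4$. Increasing $|x|$ joins every point with $\nu<c$ to one of the two connected sets $x>\delta/2$ and $x<-\delta/2$. Both lie in $\{\nu<c\}$, so $\beta\le2$.

If the Hessian is positive definite, $\{\nu<c\}$ is locally empty. If it is positive semidefinite with one zero eigenvalue, there are coordinates with $\nu-c=|x|^2+g(y)$, where $y$ is a scalar and $g$ is analytic. Shrinking $x$ to zero leads into the set $\{x=0,\ g<0\}$, which locally consists of at most two intervals. ∎

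### C. Passes between the crossings

**Lemma 2.** Suppose in addition that $\gamma_{k,k+1}>0$ and that $\nu_k$ closes at $n\ge1$ points of $V$. Then $\nu_k$ has at least $n-1$ ZEFOZ points in $V$, counted with multiplicity.

*Proof.* We may assume that there are finitely many ZEFOZ points in $V$. Let $n(c)$ and $n^-(c)$ be the numbers of connected components of $\{\nu\le c\}$ and $\{\nu<c\}$, respectively, that contain a zero of $\nu$. Then $n(0)=n$, and $n(c)=1$ for large $c$.

The sets $\{\nu\le c\}$ are compact by Eq. (5). A nested intersection of compact connected sets is connected, so $n(c)$ is continuous from the right. Components of an open set are path connected and paths are compact, so the left limit of $n(c)$ is $n^-(c)$. The jumps $n^-(c)-n(c)$ therefore add up to $n-1$.

Fix $c>0$, and regard the components of $\{\nu<c\}$ as the vertices of a graph. Each ZEFOZ point $p$ at height $c$ has a neighborhood meeting at most $\beta(p)$ of them. Link these by at most $\max(0,\beta(p)-1)$ edges. Call the connected pieces of the resulting graph clusters.

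Let $Y$ be the closure of $\{\nu<c\}$. By Lemma 1(i) and the choice of edges, every point of $Y$ has a neighborhood that meets only one cluster. The closures of the clusters are thus disjoint, and each is open and closed in $Y$.

Any point of $\{\nu\le c\}$ outside $Y$ is a local minimum, and hence a ZEFOZ point by Lemma 1(i). There are finitely many such points, so $Y$ is open and closed in $\{\nu\le c\}$.

It follows that two zeros connected within $\{\nu\le c\}$ belong to the same cluster. An edge merges at most two clusters, so $n^-(c)-n(c)$ is at most the number of edges. That number is at most the total multiplicity of the ZEFOZ points at height $c$. Summing over the jumps proves the lemma. ∎

## IV. Results

### A. Non-Kramers ions

**Theorem 1.** Let $I\ge3/2$ be half-integer, $\mathbf Q$ non-axial and $\mathbf M$ invertible.

(a) Every gap $\nu_k$ has at least $2\lfloor k(N-k)/2\rfloor$ ZEFOZ points in the plane $b_2=0$, counted with multiplicity. The multiplicity can exceed one only where the curvature tensor within that plane vanishes entirely.

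(b) For even $k$, the gap has a pair of ZEFOZ points $\pm\vec b$ on each of the three principal axes.

(c) For odd $k$, the gap has a ZEFOZ point between any two consecutive zeros on the hard axis or on the easy axis. This gives $N-2$ distinct points.

In total, the adjacent-level transitions have at least

$$\frac{N(N^2-4)}{6}+N-2\tag{9}$$

ZEFOZ points counted with multiplicity. At least $(N-2)(N+6)/2$ distinct ones lie on the principal axes. All are at nonzero field.

*Proof.* (a) All $k(N-k)$ crossings of Eq. (4) lie in the mirror plane $b_2=0$. Lemma 2 gives at least $k(N-k)-1$ points there. The origin is not a ZEFOZ point, because all levels are Kramers degenerate at zero field. The points therefore come in pairs $\pm\vec b$ of equal multiplicity, and their total is even. The statement about multiplicities is Lemma 1(ii) in two dimensions.

(b) For even $k$, both $r$ and $s$ in Eq. (4) are odd, so $\nu_k$ does not vanish on any axis. At the origin both levels belong to Kramers doublets, and Eq. (7) applies with $a=0$ because $\nu_k$ is even. Along each half-axis, $\nu_k$ thus first decreases and then tends to infinity. It attains its minimum at a nonzero field.

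This minimum cannot be a crossing with a third level, since the second inequality in Eq. (8) would then give a lower value on one side. Both levels are therefore nondegenerate there, and by symmetry the point is a ZEFOZ point.

(c) For odd $k$, Eq. (4) places $N-k$ zeros on the hard axis and $k$ zeros on the easy axis. The neighboring gaps have even index and do not close on the axes. Thus $\nu_k$ is smooth between consecutive zeros. Rolle's theorem gives $(N-k-1)+(k-1)=N-2$ points.

Finally, $\sum_kk(N-k)=N(N^2-1)/6$, and $N/2$ of the terms are odd. Part (a) therefore supplies $N(N^2-4)/6$ points. The medium-axis points of (b) lie outside the plane $b_2=0$ and add $N-2$. Parts (b) and (c) together supply $3(N-2)+N(N-2)/2$ distinct points on the axes. ∎

**Table I.** Lower bounds from Theorem 1.

| $I$ | Per gap, $k=1,\dots,N-1$ | Total, with multiplicity | Distinct points on the axes |
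|---|---|---|---|
| 3/2 | 2, 6, 2 | 10 | 10 |
| 5/2 | 4, 10, 8, 10, 4 | 36 | 24 |
| 7/2 | 6, 14, 14, 18, 14, 14, 6 | 86 | 42 |

The bounds do not depend on the size or asymmetry of $\mathbf Q$, or on the orientation of $\mathbf M$ relative to it. Appendix A shows that for $I=3/2$ and small asymmetry there are exactly 10 points. Equation (9) is thus attained in that case.

### B. Other spin Hamiltonians

The exact positions in Eq. (4) can be replaced by topological information. Let $C_k$ be the total Chern number of the lowest $k$ eigenstates of $\vec n\cdot\vec Z$ over the sphere of directions $\vec n$.

**Theorem 2.** For the Hamiltonian (1), suppose that $\gamma_{k,k+1}>0$ and that the gaps $k-1$, $k$ and $k+1$ close only conically. Then $\nu_k$ has at least $|C_k|-1$ ZEFOZ points in the ball (6), counted with multiplicity.

*Proof.* On a large sphere, Eq. (5) shows that $\mathcal H_0$ can be switched off without closing the $k$th gap. The lowest $k$ states of $\mathcal H$ therefore have Chern number $C_k$ there. Each enclosed conical closing of this gap contributes $\pm1$ to that number [11,16]. There are thus at least $|C_k|$ closings, and Lemma 2 applies in three dimensions. ∎

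For a single nuclear spin, $|C_k|=\sum_{i=0}^{k-1}2(I-i)=k(N-k)$ for any $\mathcal H_0$. The bound $k(N-k)-1$ therefore survives the addition of hyperfine terms of higher rank, as long as the crossings remain conical.

For a Kramers ion with effective spin $S=1/2$ and an invertible, dominant electronic Zeeman tensor, consider the middle gap $k=2I+1$. The nuclear Zeeman term can be switched off without closing this gap at large field. The lower states then form $2I+1$ copies of a spin-1/2 state, so $|C_k|=2I+1$. This one transition has at least $2I$ ZEFOZ points, which is seven for ¹⁶⁷Er. Here the conical crossings are a hypothesis to be checked for the given site, whereas for Eq. (2) they are proved.

### C. ZEFOZ transitions of Pr³⁺:La₂(WO₄)₃

On a principal axis, the $I=5/2$ problem reduces to cubic equations. Define

$$A_a=\tfrac32q_a,\qquad\Lambda=\tfrac29\sum_aA_a^2,\qquad\epsilon=\tfrac{640}{27}A_1A_2A_3,$$

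and let $u=\sum_ab_a^2$ and $v=\sum_aA_ab_a^2$. Appendix B shows that, for any field,

$$\det(\lambda-\mathcal H)=F^2-\sum_ab_a^2G_a^2,\tag{10}$$

where

$$F=\lambda^3-\left(28\Lambda+\tfrac{13}4u\right)\lambda-\epsilon-\tfrac{20}3v,\qquad
G_a=\tfrac32\lambda^2+8A_a\lambda+\tfrac{80}3A_a^2-30\Lambda-\tfrac{15}8u .$$

For a field of size $b$ along axis $a$, the levels are the roots of the two cubics $p(\lambda,t)=F-tG_a$ with $t=\pm b$. Implicit differentiation of Eq. (10) at a nondegenerate root gives

$$\Gamma_c\equiv2\frac{\partial\lambda}{\partial(b_c^2)}=\frac1{p_\lambda}\left[\frac{G_c^2}{tG_a}+\frac{13}2\lambda+\frac{40}3A_c-\frac{15}4t\right].\tag{11}$$

Subscripts $\lambda$ and $t$ denote partial derivatives. The slope along the axis is $\lambda_t=t\Gamma_a$, so two levels form a ZEFOZ pair exactly when their $\Gamma_a$ agree.

By symmetry, $\mathbf K$ is diagonal on the axis. Its transverse entries are the differences of $\Gamma_c$ between the upper and lower level. Its longitudinal entry is the difference of

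$$\lambda_{tt}=-\left(p_{tt}+2p_{t\lambda}\lambda_t+p_{\lambda\lambda}\lambda_t^2\right)/p_\lambda .\tag{12}$$

We use the ground-state parameters in Table I of Ref. [5]. From $D=-6.3114$ MHz and $E=-0.8915$ MHz,

$$(A_x,A_y,A_z)=(1.81845,\ 4.49295,\ -6.3114)\ \text{MHz},$$

with $\Lambda=14.0727$ MHz² and $\epsilon=-1222.29$ MHz³. The axes $x$, $y$ and $z$ of $\mathbf Q$ are thus medium, hard and easy.

The principal values of $\mathbf M$ are $\mathbf g=-\mathrm{diag}(51.7,\,23.5,\,146.97)$ kHz/mT. The Euler angles of Ref. [5] give the relative orientation of the two tensors,

$$\mathbf O=R_M^TR_Q=\begin{pmatrix}0.9919&-0.1266&-0.0037\\0.1265&0.9914&-0.0333\\0.0079&0.0326&0.9994\end{pmatrix}.$$

The laboratory field is $\vec B=R_M\,\mathbf g^{-1}\mathbf O\,\vec b$. By Eq. (3), the principal curvatures are the eigenvalues of $\mathbf g\mathbf O\mathbf K\mathbf O^T\mathbf g$.

Table II lists three solutions. The entries were evaluated by hand and can be checked by substitution. In each pair of rows the two $\Gamma_a$ agree to the precision shown, and the longitudinal entry of $\mathbf K$ is well away from zero. Table III gives the resulting working points.

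**Table II.** Roots of the cubics and the quantities in Eqs. (11) and (12), in the appropriate powers of MHz.

| Point, axis | Level | $t$ | $\lambda$ | $p_\lambda$ | $(G_x,G_y,G_z)$ | $(\Gamma_x,\Gamma_y,\Gamma_z)$ | $\lambda_{tt}$ |
|---|---|---|---|---|---|---|---|
| A, $x$ | 4 | 3.416 | 4.7505 | −462.6 | (−252.9, 298.8, 412.2) | (0.069, 0.055, 0.568) | −0.0857 |
| | 5 | −3.416 | 17.3528 | 698.9 | (348.2, 1169.7, 193.7) | (0.069, −1.380, 0.014) | 0.2125 |
| B, $z$ | 5 | −6.332 | 17.5407 | 412.2 | (307.5, 1132.9, 140.7) | (0.136, −3.015, 0.0761) | 0.2665 |
| | 6 | 6.332 | 20.8487 | 703.3 | (546.1, 1442.3, 164.2) | (0.601, 3.089, 0.0761) | 0.0096 |
| C, $z$ | 4 | −6.439 | 10.0402 | −357.5 | (−114.5, 550.5, 206.6) | (−0.290, 0.220, 0.0750) | −0.2660 |
| | 6 | 6.439 | 20.9004 | 703.1 | (547.5, 1444.9, 162.3) | (0.602, 3.086, 0.0750) | 0.0096 |

**Table III.** ZEFOZ points in the laboratory frame and for the subsite of Ref. [5].

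| Point | $\nu$ (MHz) | $\pm\vec B$ (mT) | Diagonal of $\mathbf K$ (MHz⁻¹) | Eigenvalues of $\mathbf S$ (kHz/mT²) |
|---|---|---|---|---|
| A | 12.60 | (57.5, 4.0, −36.1) | (0.298, −1.435, −0.554) | −12.0, −0.8, 0.8 |
| B | 3.31 | (20.8, 2.9, 38.6) | (0.466, 6.104, −0.257) | −5.5, 3.7, 1.1 |
| C | 10.86 | (21.2, 2.9, 39.3) | (0.892, 2.866, 0.276) | 6.0, 2.6, 1.5 |

Point A is the one measured in Ref. [5]. Its field, frequency and largest curvature match the values reported there. So does its curvature along the laboratory $z$ axis, which has magnitude 8.2 kHz/mT². The point is a minimum of $\nu_4$ on the medium axis, the type required by Theorem 1(b).

Point B is of the type required by Theorem 1(c). It lies on the easy axis between the zeros of $\nu_5$ at $b=0$ and $b=2\ell_3=12.5$ MHz. Its largest curvature is smaller than that of A by a factor of 2.2, and it needs 44 mT instead of 68 mT.

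Point C connects non-adjacent levels. It gains a factor of 2.0 while keeping a frequency close to that of A. Reference [5] mentions finding further ZEFOZ points but lists none of them.

### D. Discussion

The gain at B and C has a simple origin. The curvature tensor weights $K_{zz}$ by $g_z^2$, which is 8 times $g_x^2$ and 39 times $g_y^2$. These two points halve $|K_{zz}|$ and carry their largest entry of $\mathbf K$ along the weakly coupled $y$ direction.

Reference [5] first models the dephasing by $T_2^{-1}=s_2(\Delta B)^2/4$, where $s_2$ is the largest principal curvature. At equal field noise $\Delta B$, this model turns the 158 ms measured at A into about 0.35 s at B and 0.31 s at C. For isotropic Gaussian noise, the rms frequency fluctuation is proportional to $(\mathrm{Tr}\,\mathbf S^2)^{1/2}$. That quantity falls from 12.0 to 6.7 kHz/mT² at both points.

These lifetimes are model estimates. The field-offset data of Ref. [5] suggest dephasing mechanisms besides the quadratic term. The host-spin dynamics and the effect of strain may also differ between the points. In addition, an error of one degree in the relative orientation of $\mathbf M$ and $\mathbf Q$ moves B and C by up to about 5 mT, so experimental fine tuning will be needed. We do not claim that B has the lowest curvature in this crystal.

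The theorems also give tests for numerical searches. A search must cover only the region (6), and the guaranteed points of Theorem 1 require scanning only one plane and one axis. A list that falls below Table I is incomplete, unless it contains a point whose in-plane curvature vanishes. Meeting the bound does not prove completeness, and transitions between non-adjacent levels provide further points.

## V. Conclusion

We have shown that conical level crossings force the existence of ZEFOZ points. For a half-integer quadrupolar nucleus at a non-axial site, every transition between adjacent levels has such points, and the guaranteed total grows as $N^3/6$. The same argument converts Chern numbers into lower bounds for other spin Hamiltonians with conical crossings. In Pr³⁺:La₂(WO₄)₃, the point at which 158 ms was measured is of a guaranteed type. Another guaranteed point has less than half its largest curvature and lies at a lower field.

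## Appendix A: Attainment of the bound for $I=3/2$

We show that there are exactly 10 ZEFOZ points between adjacent levels when $\eta=3|E/D|$ is positive and sufficiently small.

For a field along axis $a$, put $A=A_a$ and let $C$ be half the difference of the other two $q$ values. Then $\Lambda=A^2/3+C^2$. The Hamiltonian splits into two $2\times2$ blocks with the known eigenvalues [17]

$$\lambda_{\sigma\tau}=\sigma b/2+\tau\sqrt{(A+\sigma b)^2+3C^2},\qquad\sigma,\tau=\pm1 .$$

The characteristic polynomial $P$ is quadratic in the variables $b_a^2$, and its leading part is a multiple of $u^2$. It is therefore fixed by its values on the axes:

$$P=\left(\lambda^2-3\Lambda-\tfrac34u\right)^2-\sum_ab_a^2(\lambda+2A_a)^2 .$$

*No points off the principal planes.* There, $u$, $v$ and $w=\sum_aA_a^2b_a^2$ are local coordinates. We find $\partial\lambda/\partial w=4/P'$ and $\partial\lambda/\partial v=4\lambda/P'$, where $P'=\partial_\lambda P$. Two distinct levels cannot share both derivatives.

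*No points off the axes.* Let $b_c=0$, with the other components $b_a$ and $b_{a'}$ nonzero. Put

$$\mu=\lambda-A_c,\qquad\delta=A_a-A_{a'},\qquad y=b_a^2-b_{a'}^2,\qquad\omega=\tfrac13\delta^2-\tfrac34u .$$

Then $|y|<u$, and

$$P=\left(\mu^2+2A_c\mu-\tfrac13\delta^2-\tfrac34u\right)^2-u(\mu^2+\delta^2)-2\delta y\mu .$$

Its constant term is $\omega^2$. Its derivatives are $P_y=-2\delta\mu$ and $P_u=-\tfrac52\mu^2-3A_c\mu-\tfrac32\omega$.

At a ZEFOZ point, two distinct roots $\mu_1$ and $\mu_2$ have equal values of $P_y/P'$ and equal values of $P_u/P'$. The first condition shows that neither root is zero. Dividing the second by the first gives $\mu_1\mu_2=3\omega/5$. The other two roots then satisfy $\mu_3\mu_4=5\omega/3$, and the first condition becomes $\mu_3+\mu_4=\tfrac{17}9(\mu_1+\mu_2)$. Comparing the remaining coefficients of $P$ yields

$$u=80\left(\frac{A_c^2}{169}-\frac{\delta^2}{45}\right),\qquad 2\delta y=-A_c\left(\frac{512}{195}\delta^2+\frac6{65}u\right).$$

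For small $\eta$, two of the planes have $|A_c/\delta|\approx1/3$, which makes $u$ negative. The third has $|A_c/\delta|=1/\eta$, so that $|y|/u\ge3/(65\eta)>1$. Both cases are impossible.

*Points on the axes.* For $b>0$ the slopes are $\sigma/2+\tau\phi(b+\sigma A)$, with $\phi(x)=x/\sqrt{x^2+3C^2}$. Two slopes can agree in three ways.

1. For equal $\sigma$, the only solution is $b=|A|$.
2. For opposite $\sigma$ and opposite $\tau$, the condition is $\phi(b+A)+\phi(b-A)=1$. The left side increases from 0 to 2, so there is one solution.
3. For opposite $\sigma$ and equal $\tau$, the condition is $|\phi(b+A)-\phi(b-A)|=1$. The left side decreases from $2|A|/\sqrt{A^2+3C^2}$ to 0. There is one solution if $|A|>|C|$, which holds on the hard and easy axes only.

The three positive half-axes thus carry at most eight points. We may take $D>0$, since reversing the sign of $\mathcal H$ preserves adjacency. Now let $\eta\to0$.

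On each of the two transverse axes, the levels of case 1 tend to $(1/4\pm\sqrt3/2)D$. A third level tends to $(\sqrt7/2-1/4)D$, which lies strictly between them.

On the $z$ axis, the solution of case 2 tends to $b=D$ and involves $\lambda_{+-}\to-3D/2$ and $\lambda_{-+}\to-D/2$. The level $\lambda_{--}$ also tends to $-D/2$ and is smaller than $\lambda_{-+}$, so it lies between them.

At most five of the eight points therefore connect adjacent levels. Including negative fields gives at most 10, and Theorem 1 gives at least 10.

## Appendix B: Secular equation for $I=5/2$

For a field along axis $a$, with $A$ and $C$ defined as in Appendix A, the states $m=5/2,\,1/2,\,-3/2$ form the block

$$\begin{pmatrix}\tfrac{10}3A+\tfrac52t&\sqrt{10}\,C&0\\ \sqrt{10}\,C&-\tfrac83A+\tfrac12t&3\sqrt2\,C\\0&3\sqrt2\,C&-\tfrac23A-\tfrac32t\end{pmatrix}$$

with $t=b$. The other three states form the same block with $t=-b$. Expanding the determinant gives $p=F-tG_a$, so Eq. (10) holds on the axes.

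Both sides of Eq. (10) are rotational invariants of $\mathbf Q$ and $\vec b$. They are even in $\vec b$ and homogeneous of degree six in $(\lambda,\mathbf Q,\vec b)$. Their terms of order $b^0$, $b^2$ and $b^6$ are fixed by the values on the axes. The terms of order $b^4$ are combinations of $\lambda^2u^2$, $\lambda uv$, $\Lambda u^2$, $uw$ and $v^2$. The two sides can therefore differ only by a constant multiple of $uw-v^2$.

To determine the constant, take $\mathcal H=bI_z+g(I_xI_z+I_zI_x)$, for which $uw-v^2\ne0$. This matrix splits into two tridiagonal blocks, with determinants $\pm(15b^3/8-30g^2b)$. Hence $\det\mathcal H=-u(15u/8-30g^2)^2$.

For this Hamiltonian $v=\epsilon=0$ and $\Lambda=g^2$. The field has components only along the two principal axes with $A_a=\pm3g/2$. At $\lambda=0$ we have $F=0$ and $G_a=30g^2-15u/8$ on both of these axes. The right side of Eq. (10) thus equals $\det\mathcal H$, and the constant is zero.
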